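\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Rf}{Ref}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\newcommand{\TL}{\mathcal{T}_L(\mathbb{H}^+)}

\title[The Heisenberg semigroup algebra]{The discrete Heisenberg semigroup algebra as the commutant of two shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Anoussis, Katavolos
and Todorov that the weak-* closed algebra of left translations of the
discrete Heisenberg semigroup is reflexive and semisimple. A
computation with matrix entries identifies the algebra with the
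commutant of two shifts, and reflexivity then follows from one
commutator identity. The proof of reflexivity extends to a class of
semigroups in amenable groups.
\end{abstract}

\maketitle

\section{Introduction}

A unital subsemigroup $P$ of a discrete group acts on $\ell^2(P)$ by
left translations. These isometries generate a weak-* closed algebra
$\cl T_L(P)$, and one would like to know whether this algebra is
reflexive, that is, determined by its invariant subspaces. When $P$ is
a group, the Bicommutant Theorem gives a positive answer. The answer is
also positive for $\bb Z_+$, by a theorem of Sarason \cite{sara}, and
for free semigroups, by work of Arias--Popescu \cite{ap} and
Davidson--Pitts \cite{dp}.

This note concerns the semigroup $\bb H^+$ determined by the conditions
$k,m\ge 0$ in the discrete Heisenberg group
$$\bb H=\left\{\left[\begin{matrix}
1 & k & n \\
0 & 1 & m \\
0 & 0 & 1
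\end{matrix}\right] : k,m,n\in\bb Z\right\}.$$
Anoussis--Katavolos--Todorov proved that $\TL$ is reflexive
\cite[Theorem 5.2]{akt} and that it has no non-zero quasinilpotent
elements \cite[Theorem 4.6]{akt}. For reflexivity, they first show that
$\TL$ is a commutant, by Fourier analysis of an action of the
two-torus. They then decompose it as a direct integral by the reduction
theory of Azoff--Fong--Gilfeather \cite{afg}, and treat the fibres
using slice maps, a new reflexive hull and Sarason's theorem.

Two other routes to reflexivity are available. Kakariadis \cite{kaka}
proved, using operator-valued Fourier coefficients, that a unitarily
implemented w*-semicrossed product of a reflexive algebra is reflexive
(see also Bickerton--Kakariadis \cite{bk}). One reaches $\TL$ from
$L^\infty(\bb T)$ by applying this theorem twice. Peligrad
\cite{pel1,pel2} studied the Hardy algebras of compact abelian group
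actions on von Neumann algebras in standard form, a class which
contains the weak closure of $\TL$. His work is the closest to ours. In
the proof of \cite[Theorem 8]{pel1}, an operator in the reflexive hull
is shown to commute with a shift, by means of eigenvectors of the
adjoint, and with a von Neumann algebra of coefficients. It is then
identified by extending it to the whole space of the standard
representation \cite[Lemma 9]{pel1}.

We also follow the plan of commuting with shifts, and show that for
$\bb H^+$ none of the surrounding theory is required. The right
translations by the two generators are shifts, and an operator
commuting with both commutes automatically with translation by the
centre. Such an operator has a Fourier series with \emph{scalar}
coefficients, and one explicit formula turns this series into a bounded
approximating sequence of polynomials. No direct integrals, slice maps,
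torus actions or von Neumann algebras appear, and no earlier
reflexivity or commutant theorem is used.

In Section 2 we prove the lemma on shifts. In Section 3 we show that
$\TL$ is the commutant of two shifts and deduce that it is semisimple.
Reflexivity is obtained in Section 4; its entire proof consists of
Lemma \ref{shift}, Proposition \ref{comm} and the few lines under
Theorem \ref{refl}. In Section 5 we apply the same argument to other
semigroups.

\bigskip

\noindent\textbf{Preliminaries and Notation }
Let $u$, $v$ and $w$ be the matrices above with $(k,m,n)$ equal to
$(1,0,0)$, $(0,1,0)$ and $(0,0,1)$, respectively. Then $uv=wvu$, and
$w$ commutes with $u$ and $v$. Every element of $\bb H^+$ has a unique
expression $w^nu^kv^m$, and also a unique expression $w^{n'}v^mu^k$,
with $n,n'\in\bb Z$ and $k,m\in\bb Z_+$. Multiplication is given by
\begin{equation}\label{mult}
(w^ru^pv^q)(w^nu^kv^m)=w^{n+r-qk}u^{k+p}v^{m+q}.
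\end{equation}

Let $\cl H=\ell^2(\bb H^+)$, with canonical basis $(e_h)$; the identity
of the group is denoted by $1$. For $g\in\bb H^+$, define isometries by
$$L_ge_h=e_{gh},\qquad R_ge_h=e_{hg}\qquad (h\in\bb H^+).$$
Every $L_g$ commutes with every $R_h$, and $R_gR_h=R_{hg}$. The algebra
$\TL$ is the weak-* closed linear span of the operators $L_g$.

We write $\cl S'$ for the commutant of a set $\cl S$ of operators. The
\emph{reflexive hull} $\Rf\cl A$ of a unital operator algebra $\cl A$
consists of the bounded operators which leave invariant every closed
$\cl A$-invariant subspace. It contains $\cl A$ and increases with
$\cl A$. The algebra is \emph{reflexive} when $\Rf\cl A=\cl A$.

For a Hilbert space $\cl K$, let $H^2(\cl K)$ be the Hilbert space of
functions $f(z)=\sum_{j\ge0}z^jx_j$ on the open unit disc with
$x_j\in\cl K$ and $\|f\|^2=\sum\|x_j\|^2<\infty$. A \emph{shift} is an
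operator unitarily equivalent to multiplication by $z$ on some
$H^2(\cl K)$.

\section{The reflexive hull of the commutant of a shift}

The following fact is known. It is usually proved with eigenvectors of
the adjoint, an idea which goes back to Sarason \cite{sara} and is used
in \cite{pel1}. We give the argument in its dual form.

\begin{lemma}\label{shift}
If $S$ is a shift, then $\Rf\{S\}'=\{S\}'$.
\end{lemma}

\begin{proof}
We may take $S$ to be multiplication by $z$ on $H^2(\cl K)$. For
$|\lambda|<1$, the range $M_\lambda$ of $S-\lambda$ is invariant under
$\{S\}'$, and it is closed because $S-\lambda$ is bounded below. So if
$A\in\Rf\{S\}'$ and $f\in H^2(\cl K)$, then
$$(AS-SA)f=A(S-\lambda)f-(S-\lambda)Af\in M_\lambda .$$
All functions in $M_\lambda$ vanish at $\lambda$. Hence $(AS-SA)f$
vanishes at every point of the disc, and $AS=SA$.
\end{proof}

\section{The structure of $\TL$}

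The next proposition is a form of \cite[Theorem 4.7]{akt}, with a
different proof. We use Fej\'er summation along F\o lner sets, a
standard device for amenable groups (see, for example, \cite{bc}),
directly on $\ell^2(\bb H^+)$.

\begin{proposition}\label{comm}
$\TL=\{R_u,R_v\}'$.
\end{proposition}

\begin{proof}
The right hand side is a weak-* closed algebra containing every $L_g$,
so it contains $\TL$. Conversely, let $A$ commute with $R_u$ and $R_v$.
Since $R_uR_vR_w=R_vR_u$, we have
$$R_uR_v(AR_w-R_wA)=AR_vR_u-R_vR_uA=0.$$
As $R_uR_v$ is injective, $A$ commutes with $R_w$, hence with
$R_w^{-1}$, and hence with every $R_h$. Writing $Ae_1=\sum_g a_ge_g$,
we obtain
\begin{equation}\label{conv}
Ae_h=R_hAe_1=\sum_{g\in\bb H^+}a_ge_{gh}\qquad(h\in\bb H^+).
\end{equation}

For $N\ge1$, set
$$F_N=\{w^nu^kv^m: 0\le k,m<N,\ 0\le n<N^2\},\qquad
\varphi_N(g)=\frac{|F_N\cap g^{-1}F_N|}{|F_N|}.$$
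The function $\varphi_N$ vanishes off the finite set $F_NF_N^{-1}$. By
(\ref{mult}), left multiplication by $g=w^ru^pv^q\in\bb H^+$ moves the
exponents $k,m,n$ of an element of $F_N$ by at most $p$, $q$ and
$|r|+qN$, respectively. Counting the elements which leave $F_N$ gives
$$0\le 1-\varphi_N(g)\le\frac{p+q}{N}+\frac{|r|+qN}{N^2}
\longrightarrow 0\qquad(N\to\infty).$$

Fix $N$ and let $\xi_h\in\ell^2(\bb H)$ be the characteristic function
of $h^{-1}F_N$, scaled to have norm one. Then
$\sca{\xi_h,\xi_{gh}}=\varphi_N(g)$. Define an isometry
$J:\cl H\to\cl H\otimes\ell^2(\bb H)$ by $Je_h=e_h\otimes\xi_h$, and
put $A_N=J^*(A\otimes I)J$. By (\ref{conv}),
$$A_Ne_h=\sum_{g}a_g\,J^*(e_{gh}\otimes\xi_h)
=\sum_{g}\varphi_N(g)\,a_g\,e_{gh}.$$
Thus $A_N$ is the finite sum $\sum_g\varphi_N(g)a_gL_g$, and its matrix
entries tend to those of $A$ as $N\to\infty$. Since $\|A_N\|\le\|A\|$,
it follows that $A_N\to A$ in the weak-* topology. Hence $A\in\TL$.
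\end{proof}

We turn to semisimplicity, which is not needed in Section 4. The idea
of isolating a term of lowest degree is that of
\cite[Theorem 4.6]{akt}. Formula (\ref{conv}) allows us to carry it out
without approximating the operator.

\begin{theorem}\label{quasi}
Every non-zero element of $\TL$ has positive spectral radius.
Consequently, $\TL$ is semisimple.
\end{theorem}

\begin{proof}
Call $d(w^nu^kv^m)=(k,m)$ the degree of $w^nu^kv^m$. Degrees add under
multiplication. We order them lexicographically; this is a
well-ordering of $\bb Z_+^2$ compatible with addition. Let $A\in\TL$ be
non-zero, with coefficients $a_g$ as in (\ref{conv}), and choose $s$ of
least degree such that $a_s\ne0$.

For $j\ge0$, let $V_j:\ell^2(\bb Z)\to\cl H$ be the isometry taking the
$n$th basis vector to $e_{w^ns^j}$. Its range consists of the vectors
supported in degree $j\,d(s)$. By (\ref{conv}), $A$ raises degrees by
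at least $d(s)$. So the range of $A^jV_0$ is supported in degrees
$\ge j\,d(s)$, while $V_{j+1}^*A$ annihilates the vectors supported in
degrees $>j\,d(s)$. Therefore
$$V_{j+1}^*A^{j+1}V_0=(V_{j+1}^*AV_j)(V_j^*A^jV_0).$$
By (\ref{conv}) again, the $(l,n)$ entry of $V_{j+1}^*AV_j$ is
$a_{w^{l-n}s}$. This is a bounded Laurent operator $C$, independent of
$j$, and so $V_j^*A^jV_0=C^j$. Since Laurent operators are normal,
$$\|A^j\|\ge\|C^j\|=\|C\|^j\ge|a_s|^j .$$
The spectral radius of $A$ is thus at least $|a_s|$. The last assertion
follows because every element of the radical of a Banach algebra is
quasinilpotent.
\end{proof}

\section{Reflexivity of $\TL$}

\begin{theorem}\label{refl}
$\Rf\TL=\TL$.
\end{theorem}

\begin{proof}
Let $\cl K=\ell^2(\bb Z\times\bb Z_+)$, with canonical basis
$(\varepsilon_{n,k})$. The unitary
$e_{w^nu^kv^m}\mapsto z^m\varepsilon_{n,k}$ from $\cl H$ onto
$H^2(\cl K)$ carries $R_v$ to multiplication by $z$. The unitary
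$e_{w^nv^mu^k}\mapsto z^k\varepsilon_{n,m}$ does the same for $R_u$. So
both operators are shifts, and Lemma \ref{shift} and Proposition
\ref{comm} give
\[
\Rf\TL\subseteq\Rf\{R_u\}'\cap\Rf\{R_v\}'=\{R_u,R_v\}'=\TL.\qedhere
\]
\end{proof}

\begin{remark}
The proof exhibits invariant subspaces which determine the algebra: a
bounded operator belongs to $\TL$ if and only if it leaves
$(R_u-\lambda)\cl H$ and $(R_v-\lambda)\cl H$ invariant for all
$|\lambda|<1$.
\end{remark}

\section{Other semigroups}

Little of the structure of $\bb H^+$ was used in proving reflexivity.
To extend the result we recall two classical facts. By F\o lner's
theorem \cite{fol}, a discrete group $G$ is amenable if and only if
there is a net $(F_i)$ of non-empty finite subsets such that
$|F_i\cap g^{-1}F_i|/|F_i|\to1$ for all $g\in G$. By the Wold
decomposition, an isometry is a shift if the ranges of its powers have
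intersection $\{0\}$.

\begin{theorem}\label{gen}
Let $P$ be a unital subsemigroup of a discrete amenable group $G$.
Suppose that there is a function $d:P\to[0,\infty)$, not identically
zero, such that $d(gh)=d(g)+d(h)$ for all $g,h\in P$. Then
$\cl T_L(P)$ is reflexive.
\end{theorem}

\begin{proof}
Define $L_g$ and $R_g$ on $\ell^2(P)$ as before, and let
$A\in\Rf\cl T_L(P)$. If $d(t)>0$, then the range of $R_t^j$ is
supported on $\{h:d(h)\ge j\,d(t)\}$. These sets have empty
intersection, so $R_t$ is a shift. Since $\cl T_L(P)\subseteq\{R_t\}'$,
Lemma \ref{shift} shows that $A$ commutes with $R_t$.

Fix $s$ with $d(s)>0$ and let $h\in P$. Then $A$ commutes with $R_s$
and with $R_{hs}=R_sR_h$, whence $R_s(AR_h-R_hA)=0$. Thus $A$ commutes
with every $R_h$, and (\ref{conv}) holds with $P$ in place of
$\bb H^+$. The last paragraph of the proof of Proposition \ref{comm},
with $G$ and $(F_i)$ in place of $\bb H$ and $(F_N)$, now shows that
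$A\in\cl T_L(P)$.
\end{proof}

\begin{example}
Theorem \ref{gen} applies to the unital semigroup generated by $u$ and
$v$ alone. It also applies, for each $l\ge2$, to the semigroup of
$l\times l$ upper unitriangular matrices with entries in $\bb Z_+$. In
both cases the ambient group is nilpotent, hence amenable, and we may
take for $d$ the sum of the entries immediately above the diagonal.
These semigroups have no invertible elements other than $1$, so they
supply no analogue of the central unitary $L_w$ on which the direct
integral decomposition in \cite{akt} is based.
\end{example}

\end{document}
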